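\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Linear-Time List Decoding\\ in Combinatorial Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A list-disjunct matrix is a non-adaptive test design that confines any $k$ defective items out of $n$ to a short list. The main theorem of Cheraghchi and Nakos (FOCS 2020) gives such a matrix with $m=O(k\log(n/k))$ rows, list size $O(m)$ and decoding time $O(m)$. The matrix also tolerates false positives and has a description of $O(m)$ words.

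We prove the whole theorem by a single union bound, $2^{m}\cdot 2^{3m}\cdot 32^{-m}=2^{-m}$. Earlier analyses fix the defective set and study the false branches that grow from it. We fix the vector of test outcomes instead, which removes the defectives and the noise from the probabilistic argument. The same bound gives a matrix with $m=O(k\log(n/k)+e_0)$ rows and list size below $2k$ that is decodable in time $O(m)$ under $e_0$ arbitrary false positives.
\end{abstract}

\section{Introduction}

Group testing began with Dorfman's proposal to screen blood samples in pools~\cite{Dor43}. At most $k$ of $n$ items are defective, and a test on a pool reports whether the pool holds a defective. In the non-adaptive problem all $m$ pools are chosen in advance and form the rows of a binary $m\times n$ matrix. One wants few rows, and a decoder whose running time is close to $m$ rather than to $n$.

\paragraph{Disjunct and List-Disjunct Matrices.}
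Disjunct matrices identify every defective set exactly, but they need $\Omega(\min\{n,k^2\log_k n\})$ rows~\cite{DR82}. List-disjunct matrices~\cite{Che09,INR10} only produce a short list containing the defectives, and for this $O(k\log(n/k))$ rows suffice. A fast decoder for the second kind of matrix gives one for the first, since the few candidates can be checked one at a time.

\paragraph{Work on binary splitting.}
Cheraghchi and Nakos~\cite{CN20} and, independently, Price and Scarlett~\cite{PS20} obtained linear-time decoding with the following scheme. Each binary prefix of an item's name is hashed to a test, and the decoder descends the tree of prefixes, abandoning a branch when its test is negative. The for-all guarantee of this scheme is \cite[Theorem~3.1]{CN20}, from which most results of that paper are derived. Wang, Gabrys and Guruswami~\cite{WGG24} reanalyzed the scheme to improve its constants, and \cite{PST23,LM24} adapt it to random noise.

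\paragraph{Our Contributions.}
We keep the scheme and replace its analysis.
\begin{enumerate}
\item We prove \cite[Theorem~3.1]{CN20}, including its claims on false positives, storage and batch access. The probabilistic part is Lemma~\ref{lem:main}. It uses no conditioning, no Catalan numbers, no binomial estimates and no concentration inequality.
\item With the same lemma we reduce the list size below $2k$ and allow false positives in arbitrary positions, keeping the number of rows optimal and the decoding time linear. This improves \cite[Theorems~3.2 and~3.8(1)]{CN20}.
\end{enumerate}
The first item is proved in Sections~\ref{sec:construction} and~\ref{sec:analysis}, and does not depend on the second.

Prefix hashing with tree search also appears in earlier work on jam-resistant communication, namely the concurrent codes of Baird, Bahn and Collins~\cite{BBC07}; see \cite{BB08} for their security. They hash all prefixes of a zero-padded message into one array, and relate the decoder's expected work to the density of ones in that array. The matrix in Section~\ref{sec:optimal} is their code with a polynomial hash function. We claim neither that construction nor the observation that density governs the search.

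\section{Preliminaries}

\subsection{Notation}
Logarithms are to base $2$. We assume $1\le k\le n/2$ and round $k$ and $n$ up to powers of two, which affects only constants. The items $[n]=\{0,\dots,n-1\}$ are written as strings of $\log n$ bits. The length of a string $p$ is $|p|$, and $\|$ denotes concatenation.

For $M\in\{0,1\}^{m\times n}$ and $S\subseteq[n]$, the outcome vector $M\odot S\in\{0,1\}^m$ is the coordinatewise OR of the columns in $S$. A \emph{false positive} changes a $0$ of this vector to a $1$. A vector $y$ \emph{covers} column $i$ if $y_q=1$ whenever $M_{q,i}=1$. Defective columns are always covered, with or without false positives.

We use a word RAM with words of $\Theta(\log(n+m))$ bits. As in \cite{CN20}, decoding times charge one step for looking up the row to which a prefix is hashed, for instance in a table filled when the matrix is built. The cost of lookups from the compact description is stated separately, again as in \cite{CN20}.

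\subsection{Random Polynomials}
We use the standard polynomial hash family~\cite{WC81}. Elements of the prime field $\mathbb F_P$ are viewed as integers in $[P]$.

\begin{fact}\label{fact:hash}
Let $m,B\le P$, and let $g$ be a uniformly random polynomial of degree less than $m$ over $\mathbb F_P$. The variables $g(a)\bmod B$, for $a\in\mathbb F_P$, are $m$-wise independent, and each takes any given value with probability at most $2/B$.
\end{fact}
\begin{proof}
By interpolation, the values of $g$ at $m$ distinct points are independent and uniform. A residue class modulo $B$ contains at most $\lceil P/B\rceil\le 2P/B$ elements of $[P]$.
\end{proof}

The next fact is needed only for batch access, where \cite{CN20} uses it too.

\begin{fact}[{\cite[Theorem~8.23 and Corollary~10.8]{vzGG13}}]\label{fact:eval}
A polynomial of degree less than $m$ over a field can be evaluated at $m$ points with $O(m\log^2m\log\log m)$ field operations.
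\end{fact}

\subsection{Disjunct and List-Disjunct Matrices}

\begin{definition}\label{def:list}
A matrix $M$ is $(k,\ell)$-list-disjunct if $M\odot S$ covers at most $\ell$ columns outside $S$ whenever $|S|=k$. It is $k$-disjunct if this holds with $\ell=0$.
\end{definition}

Equivalently, among any $\ell+1$ columns outside $S$, one has a $1$ in a row where all columns of $S$ have a $0$. This is the form used in \cite{CN20}.

\section{Results}

\begin{theorem}[{\cite[Theorem~3.1]{CN20}}]\label{thm:main}
Fix a constant $C_{\mathsf{FP}}\ge0$ and an integer $C\ge64(1+C_{\mathsf{FP}})$, and let $m=Ck\log(n/k)$. There is a Monte-Carlo construction of a matrix $M\in\{0,1\}^{m\times n}$ made of $\log(n/k)$ stacked blocks, each with $Ck$ rows and exactly one $1$ per column, that has the following properties.
\begin{enumerate}
\item With probability at least $1-2^{-m}$, the matrix is $(k,m)$-list-disjunct and the following holds for all $S\subseteq[n]$ with $|S|\le k$ simultaneously. Given $M\odot S$ with up to $C_{\mathsf{FP}}k$ adversarial false positives in every block, the decoder returns, in time $O(m)$, a list of fewer than $m$ items that contains $S$.
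\item The matrix can be stored in $O(m)$ words. From this description, the positions of the ones of any $O(m)$ columns in any given block can be found in time $O(m\log^2m\log\log m)$.
\end{enumerate}
\end{theorem}

In the notation of \cite{CN20}, the list-size constant is $C_{\mathsf L}=C$. The batch time stated there is larger than the one above by a factor of $\log(n/k)$.\footnote{In \cite{CN20} the blocks are counted as $\log(n/k)$ but indexed by $\log k,\dots,\log n$. We start at $\log k+1$ so that the count is exact. One more block would do no harm, since the decoder can ignore it.}

\subsection{Shorter Lists and Arbitrary False Positives}

\begin{theorem}\label{thm:short}
For every integer $e_0\ge0$ there is a Monte-Carlo construction of a matrix $M$ with $m=O(k\log(n/k)+e_0)$ rows for which the following holds with probability $1-2^{-\Omega(m)}$. Whenever $|S|\le k$ and $y$ is $M\odot S$ with at most $e_0$ false positives, $y$ covers fewer than $2k$ columns, and these can be listed in time $O(m)$. In particular, $M$ is $(k,k)$-list-disjunct.
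\end{theorem}

Such a matrix is $(k,k,e_0,0)$-list-disjunct in the terminology of \cite{NPR11}, and its number of rows matches the lower bounds of \cite{Che09,NPR11}. For $e_0=0$, \cite[Theorem~3.2]{CN20} has the same number of rows and decoding time $O(k\log^2(n/k))$. For general $e_0$, \cite[Theorem~3.8(1)]{CN20} has $m=O(k\log(n/k)+e_0\log_kn)$ rows and time $O(k^\alpha m)$, for any fixed $\alpha>0$.

\begin{corollary}\label{cor:disjunct}
For $k\ge2$ there is a Monte-Carlo construction of a $k$-disjunct matrix with $m=O(k^2\min\{\log n,(\log_kn)^2\})$ rows and decoding time $O(m)$.
\end{corollary}

This is \cite[Theorem~3.3]{CN20} without the additive $k\log^2(n/k)$ in the running time.

\section{Overview of the Technique and Comparison with Previous Proofs}

The task is to show that few prefixes survive during decoding. The analyses in \cite{CN20,PS20,WGG24} all begin by fixing the defective set $S$. The outcome vector then depends on the hash function, and there are two kinds of prefixes: those of defectives, which always survive, and the rest, which survive by chance.

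Cheraghchi and Nakos separate the two kinds. They complete the chance survivors to one rooted tree by adding back the defective paths and the top levels, and count such trees with Catalan numbers. A further union bound ranges over defective sets and over patterns of false positives. Price and Scarlett condition on the tests of the defectives and treat each subtree hanging off a defective path as a branching process. They apply Dwass's formula for its total progeny, followed by a concentration bound for sub-exponential variables. Wang, Gabrys and Guruswami replace that last step by an evaluation of the Catalan generating function. The latter two papers address the for-each problem, and their exponential tail bounds assume fully random hashing, so these bounds do not give the storage claim of Theorem~\ref{thm:main}.

We prove a stronger statement, which turns out to be easier: the decoder is fast on \emph{every} vector $y$ with few ones per block, whether or not it comes from a defective set. There are at most $2^m$ such vectors, so we can afford to fix $y$ before drawing the hash function. Then all prefixes are alike, and each hits a one of $y$ with probability at most $1/32$. Nothing needs to be separated or conditioned on. False positives need no analysis, because they only lead to another $y$. Limited independence needs none either, because each event we consider involves just $m$ prefixes.

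The ingredients are standard. A union bound over input lists is the usual way to show that a random code is list-recoverable. Recording a search by its accept and reject decisions is the usual encoding of a binary tree, and it takes the place of the Catalan count. Our contribution is to see that these two steps prove the entire theorem. Section~4 of \cite{CN20} attributes the success of the scheme to avoiding the requirement, made in list recovery, of handling all input lists. The proof below shows that the scheme meets this requirement, for zero-error recovery from lists of size up to $Ck/64$.

\section{Construction of the Identification Matrix}\label{sec:construction}

The matrix is that of \cite{CN20}. Let $F$ be the forest of binary strings $p$ with $\log k<|p|\le\log n$, in which the children of $p$ are $p\|0$ and $p\|1$. It has $2k$ roots, and its leaves are the items. Let $\langle p\rangle$ be the integer with binary expansion $1\|p$. These integers are distinct and smaller than $2n$.

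Take a prime $P$ with $Cn\le P\le2Cn$, which exists by Bertrand's postulate, and note that $P\ge\max\{m,2n\}$. Draw a uniformly random polynomial $g$ of degree less than $m$ over $\mathbb F_P$. Index the rows by pairs $(\ell,b)$, where $\log k<\ell\le\log n$ names the block and $b\in[Ck]$. Assign to each $p\in F$ the row
\[
h(p)=\bigl(|p|,\ g(\langle p\rangle)\bmod Ck\bigr).
\]
Column $i$ of $M$ has its ones in the rows $h(p)$, where $p$ ranges over the path from a root to the leaf $i$. Thus it has exactly one $1$ in each block.

\section{Analysis of the Decoder and Proof of Theorem~\ref{thm:main}}\label{sec:analysis}

\begin{algorithm}[ht]
\caption{The decoder of \cite{CN20,PS20}, on input $y\in\{0,1\}^m$}\label{alg:decode}
\begin{algorithmic}[1]
\State Put the roots of $F$ in a queue, from left to right.
\While{the queue is not empty}
  \State Remove its first node $p$.
  \If{$y_{h(p)}=1$}
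    \State \emph{Accept} $p$: output it if it is a leaf, and otherwise enqueue its children from left to right.
  \Else
    \State \emph{Reject} $p$.
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:decode} outputs a leaf if and only if $y_{h(p)}=1$ along the whole path to it. Its output is therefore exactly the set of columns covered by $y$. No node is enqueued twice, and the running time is proportional to the number of nodes enqueued. We state the lemma for a general forest so that it can be reused in Section~\ref{sec:optimal}.

\begin{lemma}\label{lem:main}
Let $F$ be a finite ordered forest with at most $m$ roots and at most two children per node. Let the rows $h(p)$, $p\in F$, be $m$-wise independent. Let $\mathcal Y\subseteq\{0,1\}^m$ be a fixed set such that
\[
\mathbb P\bigl[y_{h(p)}=1\bigr]\le 1/32\qquad\text{for all } y\in\mathcal Y \text{ and } p\in F.
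\]
Then, with probability at least $1-2^{-m}$, the decoder accepts fewer than $m$ nodes and enqueues fewer than $3m$ nodes on every $y\in\mathcal Y$.
\end{lemma}

\begin{proof}
Each acceptance enqueues at most two nodes. So, as long as fewer than $m$ nodes have been accepted, fewer than $3m$ have been enqueued. It remains to rule out an $m$-th acceptance.

Suppose one occurs on input $y\in\mathcal Y$. Write down the decisions up to and including it, with $1$ for accept and $0$ for reject, and pad with zeros to a string $w\in\{0,1\}^{3m}$. The queue depends on $y$ and $h$ only through these decisions. Hence $w$ \emph{alone} determines the set $A_w$ of the first $m$ accepted nodes: replay the decoder, reading its decisions from $w$. We have found a pair $(y,w)$ such that
\[
y_{h(p)}=1\quad\text{for all $m$ nodes } p\in A_w .
\]
For any fixed $y\in\mathcal Y$ and any fixed $w$ whose replay accepts $m$ nodes, this event has probability at most $32^{-m}$ by $m$-wise independence. The probability that it occurs for some pair is thus at most
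\[
2^m\cdot2^{3m}\cdot32^{-m}=2^{-m}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal Y$ be the set of vectors with at most $(1+C_{\mathsf{FP}})k$ ones in each block. By Fact~\ref{fact:hash}, the rows $h(p)$ are $m$-wise independent, and for fixed $y\in\mathcal Y$ and $p\in F$,
\[
\mathbb P\bigl[y_{h(p)}=1\bigr]\le(1+C_{\mathsf{FP}})k\cdot\frac{2}{Ck}\le\frac1{32}.
\]
As $F$ has $2k\le m$ roots, Lemma~\ref{lem:main} applies. With probability at least $1-2^{-m}$, every $y\in\mathcal Y$ covers fewer than $m$ columns, and the decoder lists them in time $O(m)$.

Whatever $g$ is, a set $S$ of at most $k$ items creates at most $k$ ones per block. So $M\odot S$, with up to $C_{\mathsf{FP}}k$ false positives per block, lies in $\mathcal Y$, and it covers every column of $S$. This proves the decoding guarantee. The case without false positives shows that $M$ is $(k,m)$-list-disjunct.

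For part~2, store $P$ and the $m$ coefficients of $g$. To locate the ones of $O(m)$ columns in block $\ell$, evaluate $g$ at $\langle p\rangle$ for their length-$\ell$ prefixes $p$, and reduce modulo $Ck$. This takes $O(1)$ applications of Fact~\ref{fact:eval}.
\end{proof}

\section{Obtaining Short Lists in Linear Time}\label{sec:optimal}

Following \cite{BBC07}, we extend each leaf by a path and let all levels share the same rows. Repeated tests of single items are also used in the last level of \cite{PS20}.

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Set $s=\log(n/k)+\lceil e_0/k\rceil$, $u=ks$, $C=2^{16}$ and $m=Cu$. Below each leaf $i$ of $F$ attach a \emph{tail}, that is, a path of $2s$ new nodes $(i,1),\dots,(i,2s)$. The new leaf $(i,2s)$ stands for item $i$. Put $\langle(i,j)\rangle=(j+1)n+i$, so that all nodes have distinct numbers below $(2s+2)n$. Take a prime $P$ with $Cns\le P\le2Cns$ and a uniformly random polynomial $g$ of degree less than $m$ over $\mathbb F_P$, and let
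\[
h(p)=g(\langle p\rangle)\bmod m.
\]
As before, column $i$ has its ones in the rows $h(p)$ along the path from a root to its leaf, so Algorithm~\ref{alg:decode} outputs exactly the covered columns.

Let $\mathcal Y$ be the set of vectors with at most $3u$ ones. It contains every input allowed by the theorem, since $k\log(n/k)+2ks+e_0\le3u$. By Fact~\ref{fact:hash}, a node lands in a fixed set of at most $3u$ rows with probability at most $6/C\le1/32$. By Lemma~\ref{lem:main}, except with probability $2^{-m}$, the decoder runs in time $O(m)$ on all of $\mathcal Y$.

If some $y\in\mathcal Y$ covers $2k$ columns, then the $4u\le m$ nodes in their tails all land in some set of $3u$ rows. Using $\binom ab\le(ea/b)^b$ and $n/k\ge2$, the probability of this is at most
\[
\binom n{2k}\binom{Cu}{3u}\Bigl(\frac6C\Bigr)^{4u}
\le\Bigl(\frac nk\Bigr)^{4k}C^{3u}\Bigl(\frac6C\Bigr)^{4u}
\le\Bigl(\frac{16\cdot6^4}{C}\Bigr)^{u}\le3^{-u}.
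\]
The total failure probability is at most $2^{-m}+3^{-u}\le2^{-u}=2^{-m/C}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disjunct}]
There are explicit $k$-disjunct matrices with $O(k^2\log n)$ rows and $O(k\log n)$ ones per column~\cite{PR08}, and with $O(k^2(\log_kn)^2)$ rows and $O(k\log_kn)$ ones per column~\cite{KS64}. Stack the smaller one on the matrix of Theorem~\ref{thm:short} with $e_0=0$. The $O(k\log n)$ added rows are within both bounds. Theorem~\ref{thm:short} yields fewer than $2k$ candidates, among them all defectives. A candidate is defective exactly when its column of the disjunct matrix is covered, and checking all candidates takes time $O(m)$.
\end{proof}

\section{Conclusion and Future Work}

Binary splitting is fast on every sparse outcome vector, and this is simpler to prove than the special case of vectors that come from defective sets. Two questions are left open by the argument. First, as in \cite{CN20}, linear decoding time relies on constant-time lookups, and decoding from the $O(m)$-word description costs extra logarithmic factors. Can linear time and $O(m)$ words be achieved together? Second, the decoder abandons a branch at its first negative test, so it tolerates no false negatives. It would be interesting to extend Theorem~\ref{thm:short} to errors of both kinds.

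\end{document}
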